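\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\D{\operatorname{D}}
\def\HH{\operatorname{H}}
\def\LL{\operatorname{L}}
\def\Tor{\operatorname{Tor}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Coker{\operatorname{Coker}}
\def\depth{\operatorname{depth}}
\def\height{\operatorname{ht}}
\def\lten{\otimes^{\mathbf{L}}}
\def\Z{\mathbb{Z}}
\begin{document}
\title[Non-rigidity of Andr\'e--Quillen homology]{Non-rigidity of Andr\'e--Quillen homology\\ over Noetherian rings}
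\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R\to S$ be a homomorphism of commutative Noetherian rings. When it is locally of finite flat dimension, the vanishing of one Andr\'e--Quillen homology functor $\D_n(S|R;-)$ with $n\ge1$ is known to force the vanishing of all higher ones. We show that this fails in general. For every $n\ge3$, and in equal as well as mixed characteristic, we construct a surjection of normal local domains whose functors $\D_i(S|R;-)$, $i\ge1$, vanish exactly for $3\le i\le n$. We also determine the maximal length of such a gap in terms of the second homology.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In the late 1960s, Andr\'e \cite{An} and Quillen \cite{Q} attached to each homomorphism $R\to S$ of commutative rings a sequence of functors $\D_i(S|R;-)$ on $S$-modules. For Noetherian rings, the vanishing of a single one of these functors often has strong consequences, and this leads to the {\em rigidity problem}:

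\begin{ques}\label{rig}
Let $R\to S$ be a homomorphism of commutative Noetherian rings, and suppose that $\D_n(S|R;-)=0$ for some $n\ge1$. Does $\D_i(S|R;-)=0$ hold for all $i\ge n$?
\end{ques}

\noindent
The answer is affirmative for $n=1$ by Andr\'e \cite[(S.30)]{An}, and for $n=2$ by Avramov \cite[(1.2)]{Av}. These two cases characterize the regular and the locally complete intersection homomorphisms. Andr\'e \cite{An2} in 1996 and Planas-Vilanova \cite{PV} in 1997 showed that rigidity fails if the rings are allowed to be non-Noetherian.

For $n\ge3$, affirmative answers have been obtained under restrictions on the homomorphism. When $n=3$ or $S$ contains $\mathbb{Q}$, Avramov \cite[(1.4)]{Av} treated the maps that are locally of finite flat dimension (see also Halperin \cite{Ha}), and Avramov and Iyengar \cite{AI} treated the maps that admit a section. In the first of these results, the restrictions on the degree and the characteristic were removed by Briggs and Iyengar \cite[Theorem A]{BI}:

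\begin{thm}[Briggs--Iyengar]\label{bi}
Suppose that a homomorphism $R\to S$ of commutative Noetherian rings is locally of finite flat dimension and satisfies $\D_n(S|R;-)=0$ for some $n\ge1$. Then it is locally complete intersection, so that $\D_i(S|R;-)=0$ for all $i\ge2$.
\end{thm}

To our knowledge, Question \ref{rig} has remained open for every $n\ge3$. We answer it in the negative in all these degrees, and we find the exact amount of rigidity that survives from degree three onward.

\begin{mthm}
Let $\Lambda$ be a regular local ring, for instance a field or $\Z_{(p)}$.
\begin{enumerate}[\rm(1)]
\item
For every integer $n\ge3$ there is a surjective homomorphism $R\to S$ of normal local domains, containing $\Lambda$ and essentially of finite type over it, such that $R$ is Cohen--Macaulay and for $i\ge1$ one has
$$
\D_i(S|R;-)=0\iff 3\le i\le n.
$$
In particular, Question \ref{rig} has a negative answer for every $n\ge3$.
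\item
Let $R\to S$ be a local homomorphism of Noetherian local rings, let $k$ be the residue field of $S$, and set $a=\dim_k\D_2(S|R;k)$. If
$$
\D_i(S|R;k)=0\quad\text{for }3\le i\le a+2,
$$
then $\D_i(S|R;k)=0$ for all $i\ge3$. This is optimal for every $a\ge2$: there is a surjection of Noetherian local rings containing $\Lambda$, with the given value of $a$, whose functors $\D_i(S|R;-)$, $i\ge1$, vanish exactly for $3\le i\le a+1$.
\end{enumerate}
\end{mthm}

Some comments on the relation to earlier work are in order.

\begin{rem}
(1) Question \ref{rig} differs from Quillen's conjecture \cite[(5.6)]{Q}, which asks whether vanishing in {\em all} large degrees implies vanishing in degrees at least $3$. Sch\"urg \cite{Sc} has recently proved that conjecture in positive characteristic. Our examples have nonzero homology in every degree above $n$, so they do not contradict it. They show that its hypothesis cannot be replaced by vanishing in a fixed finite set of degrees $\ge3$, in any characteristic.

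(2) Our starting point is a known gap in Tor over the complete intersections $k[[x_1,\dots,x_a,y_1,\dots,y_a]]/(x_1y_1,\dots,x_ay_a)$; see Jorgensen \cite{J} and Bergh and Jorgensen \cite{BJ}. The new step is to encode such a module in an algebra, and to turn the gap in Tor into a gap in Andr\'e--Quillen homology by a base change that is not Tor-independent. To obtain normal domains we use generic Bourbaki ideals in the sense of Simis, Ulrich and Vasconcelos \cite{SUV}. Bourbaki sequences were used earlier by Evans and Griffith \cite{EG} to impose homological behavior on normal domains.

(3) The first assertion of Main Theorem (2) rests on an argument that goes back to Murthy \cite{Mu}. Parallel statements for the homology of the two-step Tate complex of an ideal are due to Lutz \cite{Lz} and to Kustin and \c{S}ega \cite[Section 7]{KS}. Our contribution in (2) is the formulation for Andr\'e--Quillen homology and the examples that attain the bound.

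(4) For $n=3$ there is a counterexample that can be written down in seven variables; see Section 4. We do not address whether $S$ can be taken Cohen--Macaulay, or whether a gap can begin in a degree higher than $3$.
\end{rem}

\section{Preliminary Results}

All rings and simplicial rings below are commutative. Complexes are indexed homologically, $\Sigma$ is the shift, and $\tau_{\ge1}$ is the truncation that retains the homology in positive degrees. This section collects what we need about cotangent complexes. We allow simplicial rings because they occur as intermediate objects in the proofs.

\begin{dfn}
Let $A\to B$ be a morphism of simplicial rings with cotangent complex $\LL_{B/A}$. For a $\pi_0B$-module $M$, the {\em Andr\'e--Quillen homology} is $\D_i(B|A;M)=\pi_i(\LL_{B/A}\lten_BM)$.
\end{dfn}

\noindent
These modules do not change when $A$ and $B$ are replaced by weakly equivalent simplicial rings. Items (1)--(4) of the following list can be found in \cite{An,Il,Q}.

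\begin{rem}\label{facts}\
\begin{enumerate}[(1)]
\item
Morphisms $A\to B\to C$ and a $\pi_0C$-module $M$ give the Jacobi--Zariski exact sequence
$$
\cdots\to\D_i(B|A;M)\to\D_i(C|A;M)\to\D_i(C|B;M)\to\D_{i-1}(B|A;M)\to\cdots.
$$
\item
If $B'=A'\lten_AB$, then $\D_i(B'|A';M)\cong\D_i(B|A;M)$ for every $\pi_0B'$-module $M$.
\item
For a ring homomorphism $R\to S$, a prime $\q$ of $S$ lying over $\p$, and an $S_\q$-module $M$, one has $\D_i(S_\q|R_\p;M)\cong\D_i(S|R;M)$.
\item
If $S=R/I$, then $\D_0(S|R;M)=0$ and $\D_1(S|R;M)\cong I\otimes_RM$. If $I$ is generated by a regular sequence, then $\D_i(S|R;-)=0$ for $i\ge2$.
\item
Let $T$ be a simplicial ring, $S=\pi_0T$ and $m\ge1$. If $\pi_iT=0$ for $0<i<m$, then $\D_i(S|T;M)=0$ for $i\le m$ and $\D_{m+1}(S|T;M)\cong\pi_mT\otimes_SM$. This is the Hurewicz theorem for cotangent complexes \cite[(25.3.6.1)]{Lu}.
\item
Let $R\to S$ be a local homomorphism of Noetherian local rings and let $k$ be the residue field of $S$. There is a surjection $R'\to\widehat S$ of Noetherian local rings with $\D_i(S|R;k)\cong\D_i(\widehat S|R';k)$ for all $i\ge2$ \cite[(1.7)]{Av}.
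\end{enumerate}
\end{rem}

The next notion is studied in \cite{AHS}.

\begin{dfn}
A homomorphism $R\to S$ of Noetherian rings is called {\em quasi-complete intersection} if $\D_i(S|R;-)=0$ for all $i\ge3$.
\end{dfn}

\begin{ex}\label{nested}
Let $(P,\m,k)$ be a Noetherian local ring, and let $f_1,\dots,f_a$ and $x_1,\dots,x_c$ be regular sequences with $f_i\in\m(x_1,\dots,x_c)$ for all $i$. Put $Q=P/(f_1,\dots,f_a)$ and $V=P/(x_1,\dots,x_c)$. Items (1) and (4) of Remark \ref{facts}, applied to $P\to Q\to V$, show that $Q\to V$ is quasi-complete intersection. The map $\D_1(Q|P;k)\to\D_1(V|P;k)$ is zero, so they also give $\D_1(V|Q;k)\cong k^c$ and $\D_2(V|Q;k)\cong k^a$.
\end{ex}

\noindent
Two characterizations of this class of maps will be used in Section 4.

\begin{rem}\label{qci}\
\begin{enumerate}[(1)]
\item
A homomorphism $R\to S$ of Noetherian rings is quasi-complete intersection if and only if $\D_i(S|R;\kappa(\q))=0$ for all $i\ge3$ and all primes $\q$ of $S$, where $\kappa(\q)$ is the residue field at $\q$ \cite[(S.29)]{An}.
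\item
Let $I$ be a proper ideal of a Noetherian local ring $R$, and let $H$ be the Koszul homology algebra of a generating set of $I$. Then $R\to R/I$ is quasi-complete intersection if and only if $H_1$ is free over $R/I$ and the natural map $\bigwedge H_1\to H$ is bijective \cite[Corollary 3$'$]{BMR}.
\end{enumerate}
\end{rem}

\section{Gap and rigidity theorems}

The proof of Main Theorem occupies this section. We begin with the mechanism that carries a gap from Tor to Andr\'e--Quillen homology. To avoid confusion with homological degrees, we call the degree in a graded ring the {\em weight}.

\begin{prop}\label{transfer}
Let $Q\to V$ be a surjective quasi-complete intersection homomorphism of Noetherian local rings with residue field $k$. Let $R=\bigoplus_{j\ge0}R_j$ be a graded ring with $R_0=Q$, put $S=R\otimes_QV$, and view $k$ as the quotient of $S$ by its homogeneous maximal ideal. Let $n\ge3$, and assume that $\Tor_i^Q(R,V)=0$ for $0<i<n$.
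\begin{enumerate}[\rm(1)]
\item
One has $\D_i(S|R;-)=0$ for $3\le i\le n$, and $\D_i(S|R;k)\cong\D_i(V|Q;k)$ for $i=1,2$.
\item
Assume also that there are an integer $w\ge1$ and a $Q$-module $W$ such that $R_j$ is $Q$-free for $j<w$ and
$$
\tau_{\ge1}(R_w\lten_QV)\simeq\Sigma^n(W\lten_QV)
$$
in the derived category of $V$. Then $\Tor^Q_{i-n-1}(W,k)$ is a direct summand of $\D_i(S|R;k)$ for every $i>n$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a graded simplicial resolution $Q[X]\to R$ whose variables have positive weight, and set $T=Q[X]\otimes_QV$. Then $\pi_iT=\Tor_i^Q(R,V)$, and the weight zero part of $T$ is $V$. Applying Remark \ref{facts}(1),(2) to $Q[X]\to T\to S$, we obtain for each $S$-module $M$ an exact sequence
\begin{equation}\label{jz}
\cdots\to\D_i(V|Q;M)\to\D_i(S|R;M)\to\D_i(S|T;M)\to\D_{i-1}(V|Q;M)\to\cdots.
\end{equation}

(1) We have $\D_i(V|Q;M)=0$ for $i\ge3$ by assumption, and $\D_i(S|T;M)=0$ for $i\le n$ by Remark \ref{facts}(5). Since $n\ge3$, both assertions follow from \eqref{jz}.

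(2) For $i\ge4$, the sequence \eqref{jz} gives $\D_i(S|R;k)\cong\D_i(S|T;k)$. We compute the weight $w$ part of the latter space.

The surjection $T\to S$ is a weak equivalence in weights less than $w$. Build a graded simplicial resolution $T[X']\to S$ by adjoining variables to kill homogeneous cycles. Adjoining variables of weight at least $w$ changes nothing in lower weights, so at each stage only cycles of weight at least $w$ need to be killed. Hence we may take all variables in $X'$ to have weight at least $w$.

In each simplicial degree, the weight $w$ part of $T[X']$ is then the direct sum of the weight $w$ part of $T$ and the free $V$-module on the variables of $X'$ of weight $w$. Let $U$ be the weight $w$ part of the simplicial $V$-module $T[X']/T$. It is degreewise free, and the universal derivation identifies $U\otimes_Vk$ with the weight $w$ part of $\Omega_{T[X']/T}\otimes_{T[X']}k$. On the other hand, $U$ is quasi-isomorphic to the cone of $R_w\lten_QV\to R_w\otimes_QV$, whence
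$$
U\simeq\Sigma\,\tau_{\ge1}(R_w\lten_QV)\simeq\Sigma^{n+1}(W\lten_QV).
$$
The weight $w$ part of $\D_i(S|T;k)$ is therefore $\pi_i(U\otimes_Vk)\cong\Tor^Q_{i-n-1}(W,k)$.
\end{proof}

The proposition will be applied over the following rings.

\begin{dfn}\label{setup}
Let $\Lambda$ be a regular local ring with residue field $k$, and let $a,s\ge1$. Take variables $x=(x_{ij})$ and $y=(y_{ij})$, where $1\le i\le a$ and $1\le j\le s$. Let $P$ be the localization of $\Lambda[x,y]$ at the ideal generated by the variables and the maximal ideal of $\Lambda$. We put
$$
f_i=\sum_{j=1}^sx_{ij}y_{ij},\qquad Q=P/(f_1,\dots,f_a),\qquad V=Q/(x),\qquad W=Q/(y),
$$
and $g=a(s-1)$.
\end{dfn}

Two lemmas are needed. One describes these rings, and the other supplies modules over them with a gap in Tor.

\begin{lem}\label{rings}
With the notation of Definition \ref{setup}, the following hold.
\begin{enumerate}[\rm(1)]
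\item
The ring $Q$ is a complete intersection, $V$ and $W$ are regular, and the ideal $(y)$ has height $g$ in $Q$ and height $g+a$ in $V$.
\item
The map $Q\to V$ is quasi-complete intersection, with $\D_1(V|Q;k)\cong k^{as}$ and $\D_2(V|Q;k)\cong k^a$.
\item
One has $\Ext_Q^i(W,Q)=0$ for $i\ne g$, and $\Ext_Q^g(W,Q)\cong W$. Moreover, $\Ext_Q^i(W,V)=0$ for $i<g+a$.
\item
One has $\Tor_i^Q(W,k)\ne0$ for all $i\ge0$.
\item
If $s\ge3$, then $Q$ is a unique factorization domain.
\end{enumerate}
\end{lem}

\begin{proof}
The $f_i$ involve disjoint sets of variables and have unit coefficients, so they form a regular sequence. Thus $\dim Q=\dim\Lambda+2as-a$, while $V$ and $W$ are regular of dimension $\dim\Lambda+as$. This gives (1), and (2) is a case of Example \ref{nested}.

The first part of (3) holds because $W$ is a Gorenstein quotient of codimension $g$ of the Gorenstein ring $Q$. The second holds because $y$ is a $V$-regular sequence of length $g+a$ that annihilates $W$.

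If $W$ had finite projective dimension over $Q$, then so would $k$, as $W$ is regular. But $Q$ is not regular, which proves (4).

Finally, a prime of $Q$ at which $Q$ is not regular contains, for some $i$, all the variables $x_{ij},y_{ij}$ with $1\le j\le s$, since elsewhere the quadrics $f_i=0$ are smooth over $\Lambda$. Such a prime has height at least $2s-1\ge5$. A complete intersection local ring that is regular in codimension at most $3$ is factorial \cite[XI, (3.14)]{G}, and (5) follows.
\end{proof}

\begin{lem}\label{modules}
For each integer $e$ with $1\le e\le a$ there is a maximal Cohen--Macaulay $Q$-module $N$ with the following properties.
\begin{enumerate}[\rm(1)]
\item
One has $\tau_{\ge1}(N\lten_QV)\simeq\Sigma^{e+1}(W\lten_QV)$ in the derived category of $V$. In particular, $\Tor_i^Q(N,V)=0$ for $1\le i\le e$, and $\Tor_{e+1}^Q(N,V)\ne0$.
\item
The module $N_\p$ is free for each prime $\p$ of $Q$ not containing $(y)$.
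\item
One has $\depth(N\otimes_QV)_\p\ge a-e$ for each prime $\p$ of $V$ containing $(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be the minimal free resolution of $W$ over $Q$, and write $(-)^*=\Hom_Q(-,Q)$. Consider the complex
$$
C=(0\to F_0^*\to F_1^*\to\cdots\to F_{g+e}^*\to0),
$$
with $F_{g+e}^*$ in degree $0$, and set $N=\HH_0(C)$. By Lemma \ref{rings}(3), the sequence $0\to N\to F_{g+e+1}^*\to F_{g+e+2}^*\to\cdots$ is exact. Hence $N$ is maximal Cohen--Macaulay by the depth lemma. If $\p\not\supseteq(y)$, then $F_\p$ is split exact, and so is its dual. This proves (2).

For $i\ge1$ we have
$$
\HH_i(C)=\Ext_Q^{g+e-i}(W,Q),\qquad\HH_i(C\otimes_QV)=\Ext_Q^{g+e-i}(W,V).
$$
The modules on the right vanish, since $g+e-i<g+a$. So $C\otimes_QV$ is a free resolution of $N\otimes_QV$ over $V$ of length at most $g+e$. As $\depth V_\p\ge g+a$ for $\p\supseteq(y)$, the Auslander--Buchsbaum formula yields (3).

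The only homology of $C$ in positive degrees is $\HH_e(C)\cong W$. Thus there is an exact triangle $\Sigma^eW\to C\to N\to\Sigma^{e+1}W$, and hence an exact triangle
$$
C\otimes_QV\to N\lten_QV\to\Sigma^{e+1}(W\lten_QV)\to\Sigma(C\otimes_QV).
$$
The first term has homology only in degree $0$, and the third only in degrees at least $2$. The middle map therefore induces the isomorphism in (1). Its last assertion holds because $W\otimes_QV\cong\Lambda\ne0$.
\end{proof}

Taking an idealization already answers Question \ref{rig}.

\begin{thm}\label{ideal}
Let $a\ge2$ and $s=1$, and let $N$ be the module of Lemma \ref{modules} for $e=a$. Put $R=Q\ltimes N$ and $S=R/(x)R$. Then $R$ is a Cohen--Macaulay local ring, $\D_1(S|R;k)\cong\D_2(S|R;k)\cong k^a$, and
$$
\D_i(S|R;-)=0\ \text{ for }3\le i\le a+1,\qquad\D_i(S|R;k)\ne0\ \text{ for }i\ge a+2.
$$
\end{thm}

\begin{proof}
The ring $R$ is local, and it is maximal Cohen--Macaulay as a $Q$-module. Give $N$ weight $1$. By Lemma \ref{modules}(1), the hypotheses of Proposition \ref{transfer} hold with $n=a+1$ and $w=1$. The assertions follow from that proposition and Lemma \ref{rings}(2),(4).
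\end{proof}

The nilpotent elements in this construction can be avoided by encoding the module in a Bourbaki ideal instead.

\begin{thm}\label{normal}
Let $n\ge3$. There is a surjection $R\to S$ of normal local domains with residue field $k$, containing $\Lambda$ and essentially of finite type over it, such that $R$ is Cohen--Macaulay, $\D_i(S|R;-)=0$ for $3\le i\le n$, and $\D_i(S|R;k)\ne0$ for all other $i\ge1$.
\end{thm}

\begin{proof}
Take $a=n+1$ and $s=3$, and let $N$ be the module of Lemma \ref{modules} for $e=a-3=n-2$. The ring $Q$ is factorial, and $N$ is reflexive and not free. Hence the rank $r$ of $N$ is at least $2$.

Choose generators $u_1,\dots,u_b$ of $N$, and let $Y=(Y_{ij})$ be a $b\times(r-1)$ matrix of new variables of weight $1$. Let $B$ stand for either $Q$ or $V$, and define
$$
\theta_B\colon B[Y]^{r-1}\to N\otimes_QB[Y],\qquad M_B=\Coker\theta_B,
$$
where $\theta_B$ sends the $j$th basis vector to $\sum_iu_i\otimes Y_{ij}$. Thus $M_V=M_Q\otimes_QV$. We first study $M_B$ locally, distinguishing two cases.

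Let $\p$ be a prime of $Q$ not containing $(y)$; when $B=V$, assume $\p\supseteq(x)$. The module $N_\p$ is free, say with basis $u_1,\dots,u_r$. In this basis, $\theta_Q$ is given by an $r\times(r-1)$ matrix $Y'$ with entries of the form $Y_{ij}+\sum_{l>r}c_{il}Y_{lj}$, where $c_{il}\in Q_\p$. These entries are part of a system of variables of $Q_\p[Y]$ over $Q_\p$, so $Y'$ is a generic matrix over $B_\p$. By the Hilbert--Burch theorem, $(\theta_B)_\p$ is injective and
\begin{equation}\label{off}
(M_B)_\p\cong\mathrm{I}_{r-1}(Y')B_\p[Y],
\end{equation}
the ideal of maximal minors. This ideal has height $2$, and its residue ring is a normal Cohen--Macaulay domain because $B_\p$ is one; see \cite[Sections 2 and 6]{BV}. Since $B[Y]$ is a domain, it follows that $\theta_B$ itself is injective.

Now let $\q$ be a prime of $B[Y]$ containing $(y)$. Then $\depth B[Y]_\q\ge g=2a\ge8$. Also $\depth(N\otimes_QB[Y])_\q\ge3$: for $B=Q$ this holds because $N$ is maximal Cohen--Macaulay, and for $B=V$ it follows from Lemma \ref{modules}(3) and flatness of $V\to V[Y]$. The depth lemma gives
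\begin{equation}\label{on}
\depth(M_B)_\q\ge3,\qquad\text{and}\qquad\depth(M_Q)_\q\ge\height\q-1\ \text{ when }B=Q.
\end{equation}
By \eqref{off} and \eqref{on}, the $B[Y]$-module $M_B$ is torsionfree of rank one.

As $Q[Y]$ is factorial, the graded module $\Hom_{Q[Y]}(M_Q,Q[Y])$ is free of rank one. Let $\iota$ be a homogeneous generator, let $w$ be its weight, and let $I$ be its image. The map $\iota$ is injective. Since $\iota$ is not divisible by a prime element, $I$ lies in no prime of height one. Two isomorphic nonzero ideals of a factorial ring with this property are equal, so \eqref{off} yields
\begin{equation}\label{minors}
I_\p=\mathrm{I}_{r-1}(Y')Q_\p[Y]\qquad\text{for }\p\not\supseteq(y).
\end{equation}
The module $M_Q$ is generated by its weight zero part $N$, so $w\ge0$. If $w$ were $0$, the relation $\sum_i\iota(u_i)Y_{i1}=0$ would force $\iota=0$. Hence $w\ge1$, and we have $I_j=0$ for $j<w$ and $I_w\cong N$.

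Put $R'=Q[Y]/I$ and $S'=R'\otimes_QV=V[Y]/IV[Y]$. By \eqref{minors} for $\p=(x)$, the map $\iota\otimes_QV\colon M_V\to V[Y]$ is nonzero. It is therefore injective, $M_V$ being torsionfree of rank one. Consequently
\begin{equation}\label{tor1}
\Tor_1^Q(R',V)=0,\qquad IV[Y]\cong M_V.
\end{equation}

We claim that $R'$ and $S'$ are normal. At a prime not containing $(y)$, both are normal and Cohen--Macaulay by \eqref{minors}. At a prime containing $(y)$, both have depth at least $2$, by \eqref{on} and the isomorphism $IB[Y]\cong M_B$. Serre's criterion proves the claim. If $\q$ is a prime of $Q[Y]$ containing $I+(y)$, then \eqref{on} also gives $\depth R'_\q\ge\height\q-2\ge\dim R'_\q$. Thus $R'$ is Cohen--Macaulay.

It remains to check the hypotheses of Proposition \ref{transfer} for $R'$. Since $Q[Y]$ is free over $Q$, and both $\theta_Q$ and $\theta_V$ are injective, we have
$$
\Tor_i^Q(R',V)\cong\Tor_{i-1}^Q(M_Q,V)\cong\Tor_{i-1}^Q(N,V)\otimes_QQ[Y]\qquad\text{for }i\ge2.
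$$
Together with \eqref{tor1} and Lemma \ref{modules}(1), this shows that $\Tor_i^Q(R',V)=0$ for $0<i<e+2=n$. The module $R'_j=Q[Y]_j$ is free for $j<w$, and there is an exact sequence $0\to N\to Q[Y]_w\to R'_w\to0$. Using \eqref{tor1} once more, we get
$$
\tau_{\ge1}(R'_w\lten_QV)\simeq\Sigma\,\tau_{\ge1}(N\lten_QV)\simeq\Sigma^n(W\lten_QV).
$$
Proposition \ref{transfer} and Lemma \ref{rings}(2),(4) now give the stated vanishing and nonvanishing for $R'\to S'$.

Let $R$ and $S$ be the localizations of $R'$ and $S'$ at their homogeneous maximal ideals. They are normal and local, hence domains. They contain $\Lambda$, because setting $x$, $y$ and $Y$ equal to zero defines a retraction onto $\Lambda$. Remark \ref{facts}(3) completes the proof.
\end{proof}

We turn to the upper bound on the length of a gap. The tool is a simplicial form of the two-step Tate complex.

\begin{lem}\label{cells}
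Let $(R,\m,k)$ be a Noetherian local ring, let $I\subseteq\m$ be an ideal, and put $S=R/I$ and $a=\dim_k\D_2(S|R;k)$. Let $H$ be the Koszul homology algebra of a minimal generating set of $I$. Then $H_1$ is minimally generated by $a$ elements $z_1,\dots,z_a$, and there are morphisms of simplicial rings $R\to K_0\to K_1\to\cdots\to K_a$ with the following properties.
\begin{enumerate}[\rm(1)]
\item
One has $\pi_*K_0=H$, $\pi_0K_j=S$ for all $j$, and $\pi_1K_a=0$.
\item
For $1\le j\le a$ there is an exact sequence
$$
\cdots\to\pi_{i-1}K_j\xrightarrow{\alpha}\pi_iK_{j-1}\xrightarrow{\beta}\pi_iK_j\to\pi_{i-2}K_j\xrightarrow{\alpha}\pi_{i-1}K_{j-1}\to\cdots,
$$
where $\beta$ is the natural map and $\alpha\beta$ is multiplication by $z_j$, up to sign.
\item
For each $n\ge2$, one has $\D_i(S|R;k)=0$ for $3\le i\le n$ if and only if $\pi_iK_a=0$ for $0<i<n$.
\end{enumerate}
\end{lem}

\begin{proof}
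Let $c$ be the minimal number of generators of $I$. Set $K_0=R\lten_{\Z[t_1,\dots,t_c]}\Z$, where the $t_i$ map to the chosen generators in $R$ and to $0$ in $\Z$. Then $\pi_*K_0=H$, and $\D_i(K_0|R;k)$ is $k^c$ for $i=1$ and zero otherwise. Remark \ref{facts}(1),(4),(5) gives an exact sequence
$$
0\to\D_2(S|R;k)\to H_1\otimes_Sk\to k^c\to I/\m I\to0.
$$
The last surjection is bijective, so $H_1$ is minimally generated by $a$ elements.

Let $E=\Z\lten_{\Z[t]}\Z$. Then $\pi_*E=\Z\oplus\Z\varepsilon$ with $\varepsilon$ of degree $1$, and any class in $\pi_1$ of a simplicial ring is the image of $\varepsilon$ under a morphism from $E$. Define inductively $K_j=K_{j-1}\lten_E\Z$, where $\varepsilon$ is sent to the image of $z_j$. Applying $K_{j-1}\lten_E-$ to the exact triangle $\Sigma\Z\to E\to\Z\to\Sigma^2\Z$ of $E$-modules gives (2). It follows from (2) that $\pi_0K_j=S$ and $\pi_1K_j=H_1/(z_1,\dots,z_j)$, which proves (1). It also follows, by induction on $j$ and $i$, that each $\pi_iK_j$ is a finitely generated $S$-module.

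We have $\LL_{E/\Z}\simeq\Sigma E$, and hence $\LL_{\Z/E}\simeq\Sigma^2\Z$. So $\D_i(K_j|K_{j-1};k)$ is $k$ for $i=2$ and zero otherwise. Therefore $\D_i(K_a|R;k)=0$ for $i\ge3$, and $\dim_k\D_2(K_a|R;k)\le a$. Since $\pi_1K_a=0$, Remark \ref{facts}(5) gives $\D_2(S|K_a;k)=0$. Thus $\D_2(K_a|R;k)\to\D_2(S|R;k)$ is surjective, and it is bijective by a dimension count. The Jacobi--Zariski sequence now yields
$$
\D_i(S|R;k)\cong\D_i(S|K_a;k)\qquad\text{for }i\ge3.
$$
Assertion (3) follows from this, Remark \ref{facts}(5) and Nakayama's lemma.
\end{proof}

\begin{thm}\label{bound}
Let $R\to S$ be a local homomorphism of Noetherian local rings, let $k$ be the residue field of $S$, and put $a=\dim_k\D_2(S|R;k)$. If $\D_i(S|R;k)=0$ for $3\le i\le a+2$, then $\D_i(S|R;k)=0$ for all $i\ge3$.
\end{thm}

\begin{proof}
By Remark \ref{facts}(6) we may assume that the map is surjective; in particular, $a$ is finite. Take $K_0,\dots,K_a$ as in Lemma \ref{cells}. The hypothesis says that $\pi_iK_a=0$ for $1\le i\le a+1$. Descending induction on $j$, using Lemma \ref{cells}(2), gives
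\begin{equation}\label{band}
\pi_iK_j=0\qquad\text{for }a-j+1\le i\le a+1.
\end{equation}

We show by ascending induction on $j$ that $\pi_iK_j=0$ for all $i\ge a+1$. For $j=0$, we have $H_{a+1}=0$ by \eqref{band}, and the rigidity of Koszul homology \cite[(2.6)]{AB} gives $H_i=0$ for all $i\ge a+1$. Let $j\ge1$. By the induction hypothesis and Lemma \ref{cells}(2), the module $\pi_iK_j$ embeds in $\pi_{i-2}K_j$ for every $i\ge a+1$. As $\pi_aK_j=\pi_{a+1}K_j=0$ by \eqref{band}, the inductive step follows.

Thus $\pi_iK_a=0$ for all $i>0$, and Lemma \ref{cells}(3) finishes the proof.
\end{proof}

All the pieces are now in place.

\begin{proof}[Proof of Main Theorem]
Part (1) is Theorem \ref{normal}. The first assertion of part (2) is Theorem \ref{bound}, and the second is Theorem \ref{ideal}.
\end{proof}

\section{Some consequences of Main Theorem}

We close with a global criterion, an application to Koszul homology, and an explicit example. The criterion says that finitely many functors detect the quasi-complete intersection property, provided that their number is allowed to depend on the map.

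\begin{cor}\label{global}
Let $R\to S$ be a homomorphism of Noetherian rings, and let $a$ be an integer with $\dim_{\kappa(\q)}\D_2(S|R;\kappa(\q))\le a$ for every prime $\q$ of $S$. If $\D_i(S|R;-)=0$ for $3\le i\le a+2$, then $R\to S$ is quasi-complete intersection.
\end{cor}

\begin{proof}
By Remark \ref{facts}(3) and Theorem \ref{bound}, we have $\D_i(S|R;\kappa(\q))=0$ for all $i\ge3$ and all $\q$. Now apply Remark \ref{qci}(1).
\end{proof}

Assmus \cite[(2.7)]{As} proved that the Koszul homology algebra of the maximal ideal of a Noetherian local ring is an exterior algebra as soon as it is generated in degree one. For other ideals this fails, even when the first homology is free and the algebra is exterior in all degrees but the last.

\begin{cor}\label{koszul}
For every $a\ge2$ there is an ideal $I$ of a Cohen--Macaulay local ring $R$, minimally generated by $a$ elements, whose Koszul homology algebra $H$ has the following properties. The $R/I$-module $H_1$ is free of rank $a$, the map $\bigwedge^iH_1\to H_i$ is bijective for $i<a$, and it is surjective but not injective for $i=a$.
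\end{cor}

\begin{proof}
Take $R\to S$ as in Theorem \ref{ideal} and put $I=(x)R$. In the notation of Lemma \ref{cells}, let $A_j$ be the exterior $S$-algebra on the symbols $z_{j+1},\dots,z_a$. We claim that the natural map $A_j\to\pi_*K_j$ is bijective in degrees less than $a$ and surjective in degree $a$.

For $j=a$ this holds because $\pi_iK_a=0$ for $1\le i\le a$, by Lemma \ref{cells}(3). Assume the claim for some $j\ge1$. The map $\beta$ in Lemma \ref{cells}(2) is then surjective in degrees at most $a$. Hence the sequence
$$
\pi_{i-1}K_j\xrightarrow{\alpha}\pi_iK_{j-1}\xrightarrow{\beta}\pi_iK_j\to0
$$
is exact for $i\le a$, and $\alpha$ is injective for $i<a$. Comparing it with the exact sequence $0\to(A_j)_{i-1}\xrightarrow{z_j}(A_{j-1})_i\to(A_j)_i\to0$ proves the claim for $j-1$.

The case $j=0$ gives everything except the failure of injectivity in degree $a$. If that map were injective, then $R\to S$ would be quasi-complete intersection by Remark \ref{qci}(2), contrary to Theorem \ref{ideal}.
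\end{proof}

\begin{ex}
Let $\Lambda=k$ be a field and take $a=2$ in Theorem \ref{ideal}. The minimal resolution of $W$ is the tensor product of the two periodic complexes
$$
\cdots\xrightarrow{y_i}Q\xrightarrow{x_i}Q\xrightarrow{y_i}Q\qquad(i=1,2).
$$
So $N$ has three generators $u_1,u_2,u_3$, subject to the relations $x_1u_1-y_2u_2$ and $y_1u_2+x_2u_3$. Thus $R$ and $S$ are the localizations at the origin of
$$
\frac{k[x_1,x_2,y_1,y_2,u_1,u_2,u_3]}{(x_1y_1,\ x_2y_2,\ x_1u_1-y_2u_2,\ y_1u_2+x_2u_3)+(u_1,u_2,u_3)^2}
$$
and
$$
\frac{k[y_1,y_2,u_1,u_2,u_3]}{(y_1u_2,\ y_2u_2)+(u_1,u_2,u_3)^2},
$$
respectively. Here $\D_3(S|R;-)=0$, while $\D_i(S|R;k)\ne0$ for every $i\ge4$.

The kernel in Corollary \ref{koszul} can be seen directly. Let $e_1,e_2$ be the basis in degree one of the Koszul complex on $x_1,x_2$. The classes of $y_1e_1$ and $y_2e_2$ form a basis of $H_1$. The element $u_2$ is nonzero in $S$, but it annihilates their product, since $y_1y_2u_2=x_1y_1u_1=0$ in $R$. By Theorem \ref{bound}, the value $\dim_k\D_2(S|R;k)=2$ is the least for which $\D_3(S|R;k)=0$ and $\D_4(S|R;k)\ne0$ can occur.
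\end{ex}

\begin{thebibliography}{99}
\bibitem{An}
{\sc M. Andr\'e}, Homologie des alg\`ebres commutatives, Grundlehren Math. Wiss., 206, {\em Springer-Verlag, Berlin}, 1974.
\bibitem{An2}
{\sc M. Andr\'e}, Examples of non-rigid cotangent complexes, {\em J. Algebra} {\bf 186} (1996), 32--46.
\bibitem{As}
{\sc E. F. Assmus, Jr.}, On the homology of local rings, {\em Illinois J. Math.} {\bf 3} (1959), 187--199.
\bibitem{AB}
{\sc M. Auslander; D. A. Buchsbaum}, Codimension and multiplicity, {\em Ann. of Math. (2)} {\bf 68} (1958), 625--657.
\bibitem{Av}
{\sc L. L. Avramov}, Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology, {\em Ann. of Math. (2)} {\bf 150} (1999), 455--487.
\bibitem{AHS}
{\sc L. L. Avramov; I. B. Henriques; L. M. \c{S}ega}, Quasi-complete intersection homomorphisms, {\em Pure Appl. Math. Q.} {\bf 9} (2013), 579--612.
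\bibitem{AI}
{\sc L. L. Avramov; S. Iyengar}, Andr\'e--Quillen homology of algebra retracts, {\em Ann. Sci. \'Ecole Norm. Sup. (4)} {\bf 36} (2003), 431--462.
\bibitem{BJ}
{\sc P. A. Bergh; D. A. Jorgensen}, On the vanishing of homology for modules of finite complete intersection dimension, {\em J. Pure Appl. Algebra} {\bf 215} (2011), 242--252.
\bibitem{BMR}
{\sc A. Blanco; J. Majadas; A. G. Rodicio}, On the acyclicity of the Tate complex, {\em J. Pure Appl. Algebra} {\bf 131} (1998), 125--132.
\bibitem{BI}
{\sc B. Briggs; S. B. Iyengar}, Rigidity properties of the cotangent complex, {\em J. Amer. Math. Soc.} {\bf 36} (2023), 291--310.
\bibitem{BV}
{\sc W. Bruns; U. Vetter}, Determinantal rings, Lecture Notes in Mathematics, 1327, {\em Springer-Verlag, Berlin}, 1988.
\bibitem{EG}
{\sc E. G. Evans; P. Griffith}, Local cohomology modules for normal domains, {\em J. London Math. Soc. (2)} {\bf 19} (1979), 277--284.
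\bibitem{G}
{\sc A. Grothendieck}, Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2), {\em North-Holland, Amsterdam}, 1968.
\bibitem{Ha}
{\sc S. Halperin}, The nonvanishing of the deviations of a local ring, {\em Comment. Math. Helv.} {\bf 62} (1987), 646--653.
\bibitem{Il}
{\sc L. Illusie}, Complexe cotangent et d\'eformations I, Lecture Notes in Mathematics, 239, {\em Springer-Verlag, Berlin}, 1971.
\bibitem{J}
{\sc D. A. Jorgensen}, Complexity and Tor on a complete intersection, {\em J. Algebra} {\bf 211} (1999), 578--598.
\bibitem{KS}
{\sc A. R. Kustin; L. M. \c{S}ega}, The structure of quasi-complete intersection ideals, \texttt{arXiv:1809.11094}.
\bibitem{Lu}
{\sc J. Lurie}, Spectral algebraic geometry, book manuscript, 2018.
\bibitem{Lz}
{\sc J. M. Lutz}, Homological characterizations of quasi-complete intersections, Ph.D. thesis, University of Nebraska--Lincoln, 2016.
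\bibitem{Mu}
{\sc M. P. Murthy}, Modules over regular local rings, {\em Illinois J. Math.} {\bf 7} (1963), 558--565.
\bibitem{PV}
{\sc F. Planas-Vilanova}, On the vanishing and non-rigidity of the Andr\'e--Quillen (co)homology, {\em J. Pure Appl. Algebra} {\bf 120} (1997), 67--75.
\bibitem{Q}
{\sc D. Quillen}, On the (co-)homology of commutative rings, {\em Applications of categorical algebra (New York, 1968)}, 65--87, Proc. Sympos. Pure Math., 17, {\em Amer. Math. Soc., Providence}, 1970.
\bibitem{Sc}
{\sc T. Sch\"urg}, Quillen's finiteness conjecture for the cotangent complex in positive characteristic, \texttt{arXiv:2610.03208}.
\bibitem{SUV}
{\sc A. Simis; B. Ulrich; W. V. Vasconcelos}, Rees algebras of modules, {\em Proc. London Math. Soc. (3)} {\bf 87} (2003), 610--646.
\end{thebibliography}
\end{document}
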